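# A Short Proof of the Weak Semiprojectivity Criterion for Kirchberg Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spielberg and Lin showed that a Kirchberg algebra satisfying the universal coefficient theorem is weakly semiprojective exactly when both of its $K$-groups are direct sums of cyclic groups. We give a short proof, based on an explicit homomorphism from a Pimsner algebra into a semiprojective free product.

## Introduction

Semiprojectivity, in Blackadar's sense [1], asks that homomorphisms into an inductive limit of quotients lift to a finite stage. Weak semiprojectivity, studied by Loring [14] and by Eilers and Loring [5], asks only for approximate lifts. For Kirchberg algebras satisfying the universal coefficient theorem (UCT), the classification of Kirchberg [9] and Phillips [16] turns both properties into conditions on $K$-theory. Enders [6] proved Blackadar's conjecture [2] that such an algebra is semiprojective precisely when its $K$-groups are finitely generated. Earlier, Spielberg [20] and Lin [12] had shown independently that it is weakly semiprojective precisely when its $K$-groups are direct sums of cyclic groups.

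The hard direction of the latter theorem is sufficiency. The obstacle is torsion in $K_1$, which introduces commutation relations into the usual models. Spielberg takes the finitely generated case from Neubüser [15], and reaches the general case through a model assembled from graphs and 2-graphs [21]. The finitely generated case also follows from Dadarlat's work on $KK$-semiprojectivity [4, §3]. The most direct argument we know for that case is the one in [6, Proposition 4.4], which Enders bases on Neubüser's method. It produces a liftable endomorphism with the $KK$-class of the identity. To do so it uses a shape system, the continuity of $KK(A,-)$, and Kirchberg's existence theorem for maps into general properly infinite algebras [18, Theorem 8.3.3].

In this paper we prove the whole theorem of Spielberg and Lin without these tools and without graph models. We do not assume the finitely generated case, and we apply classification only to maps between UCT-Kirchberg algebras.

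We keep the plan of Neubüser and Enders, which is to find a liftable endomorphism and then compare it with the identity by the uniqueness theorem. The difference is that the map into a semiprojective algebra is given by a formula. Kumjian [11] embeds a unital nuclear algebra $D$ in a Kirchberg algebra $T$ with the same $K$-theory, and $T$ has a very simple presentation. We observe that once a summand factoring through $\mathcal O_2$ is added, the canonical map from $D$ to the free product $D*_{\mathbb C}\mathcal O_2$ extends to $T$. Adding such a summand is a familiar device from [9] and [16]. Torsion in $K_1$ can now be supplied by dimension-drop summands of $D$. Since $D$ and $\mathcal O_2$ are lifted separately, no commutation relation between them has to be lifted.

Section 1 lists the classification results we use and proves necessity. There we follow the outline of [20, §1], with convergent sequences in place of the mapping telescope, and with a telescoping sum and Kulikov's theorem in place of the analysis of ranks and heights. Section 2 contains the formula and the proof of sufficiency.

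## 1. Approximating the $K$-groups

Homomorphisms between $C^*$-algebras are $*$-homomorphisms. We regard $K_*=K_0\oplus K_1$ as a graded group, and maps between such groups preserve the grading.

**Definition 1.1.** Let $A$ be a separable $C^*$-algebra. Consider a $C^*$-algebra $B$, an increasing sequence of ideals $I_n$ of $B$ whose union has closure $I$, and a homomorphism $\pi:A\to B/I$. Write $\nu_n:B/I_n\to B/I$ for the quotient map.

We call $A$ *semiprojective* if for all such data there are $n$ and a homomorphism $\phi:A\to B/I_n$ with $\nu_n\phi=\pi$. We call $A$ *weakly semiprojective* if for all such data, every finite $M\subseteq A$ and every $\epsilon>0$, there are $n$ and a homomorphism $\phi:A\to B/I_n$ with $\|\nu_n\phi(x)-\pi(x)\|<\epsilon$ for $x\in M$.

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite $C^*$-algebra. We use the following standard results. Items (K2) and (K3) are the Kirchberg–Phillips theory [9], [16, §4]; see [18, Proposition 4.3.3] and [8, Theorems A, B and D] for these formulations.

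**(K1)** A Kirchberg algebra is unital or stable [22]. Each class in its $K_0$-group is represented by a nonzero projection in the algebra, and two nonzero projections with the same class are Murray–von Neumann equivalent [3]. UCT-Kirchberg algebras are closed under stabilization, nonzero corners, and limits of sequences with injective connecting maps [18].

**(K2)** Every countable graded abelian group is the $K$-theory of a stable UCT-Kirchberg algebra. An isomorphism between the $K$-theories of two UCT-Kirchberg algebras is induced by an isomorphism of the algebras if both are stable, or if both are unital and the class of the unit is preserved.

**(K3)** Let $A$ and $B$ be UCT-Kirchberg algebras. Every element of $KK(A,B)$, and hence every map $K_*(A)\to K_*(B)$, is induced by an injective homomorphism $A\to B$. Two injective homomorphisms $A\to B$ with the same $KK$-class are approximately unitarily equivalent if $B$ is stable or both maps are unital. The unitaries lie in the minimal unitization of $B$.

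**(K4)** Every unital Kirchberg algebra embeds unitally in $\mathcal O_2$ [10].

**(K5)** If $C$ satisfies the UCT, an element of $KK(C,C)$ that induces an automorphism of $K_*(C)$ is invertible [19, Proposition 7.3].

The first lemma is the usual inductive limit decomposition (compare [18, Proposition 8.4.13]), with the subgroups prescribed.

**Lemma 1.2.** *Let $A$ be a UCT-Kirchberg algebra, and let $G_1\subseteq G_2\subseteq\cdots$ be graded subgroups with union $K_*(A)$. If $A$ is unital, assume that $[1]\in G_1$. Then $A$ has UCT-Kirchberg subalgebras $A_1\subseteq A_2\subseteq\cdots$ with dense union, such that each inclusion $A_n\subseteq A$ induces an isomorphism of $K_*(A_n)$ onto $G_n$. The $A_n$ are stable if $A$ is stable, and contain $1_A$ if $A$ is unital.*

*Proof.* By (K2) and (K3) there are stable UCT-Kirchberg algebras $B_n$ with $K_*(B_n)=G_n$, and embeddings $B_n\to B_{n+1}$ inducing the inclusions. The limit $B$ is a UCT-Kirchberg algebra with $K_*(B)=K_*(A)$. After tensoring the system with the compact operators, we may assume that $B$ is stable. If $A$ is unital, choose a nonzero projection $p\in B_1$ of class $[1_A]$, and replace $B_n$ and $B$ by $pB_np$ and $pBp$. In either case (K2) gives an isomorphism $B\to A$ inducing the identity on $K$-theory. Let $A_n$ be the image of $B_n$. ∎

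**Lemma 1.3.** *Let $f_1,f_2,\dots$ be endomorphisms of an abelian group $G$, each with finitely generated range. Suppose that for each $g\in G$ we have $f_m(g)=g$ for all large $m$. Then $G$ is a direct sum of cyclic groups.*

*Proof.* Put $f_0=0$. The groups $H_m=(f_m-f_{m-1})(G)$ are finitely generated, so $\bigoplus_m H_m$ is a direct sum of cyclic groups. The map
$$g\longmapsto\big(f_m(g)-f_{m-1}(g)\big)_{m\ge1}$$
takes values in $\bigoplus_m H_m$. It is injective because the coordinates add up to $g$. By Kulikov's theorem [7, Theorem 18.1], a subgroup of a direct sum of cyclic groups is again such a sum. ∎

**Proposition 1.4.** *If a UCT-Kirchberg algebra $A$ is weakly semiprojective, then $K_0(A)$ and $K_1(A)$ are direct sums of cyclic groups.*

*Proof.* Since $K_*(A)$ is countable, we may apply Lemma 1.2 with finitely generated groups $G_n$. Let
$$B=\Big\{(a_k)\in\prod_k A_k \;\Big|\; (a_k)\text{ converges in }A\Big\},$$
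and let $I_n$ consist of the sequences with $a_k=0$ for $k>n$. Then $I$ consists of the null sequences, and taking limits identifies $B/I$ with $A$.

Given a finite set $M\subseteq A$ and $\epsilon>0$, apply Definition 1.1 with $\pi=\mathrm{id}_A$. The resulting map $A\to B/I_n$ is a family of homomorphisms $\phi_k:A\to A_k$, $k>n$, with $\|\lim_k\phi_k(x)-x\|<\epsilon$ for $x\in M$. For large $k$, therefore, $\|\phi_k(x)-x\|<\epsilon$ for $x\in M$.

As $A$ is separable, we obtain endomorphisms $\psi_m$ of $A$ that converge pointwise to $\mathrm{id}_A$, each with range in some $A_k$. The maps $\psi_{m*}$ have finitely generated range. Nearby projections have the same $K$-class, and so do nearby unitaries. Hence each element of $K_*(A)$ is fixed by $\psi_{m*}$ for all large $m$, and Lemma 1.3 applies. ∎

## 2. Proof of the Main Theorem

For the converse we need two classical facts about semiprojectivity.

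**(S1)** The algebras $\mathbb C$, $C_0(0,1)$, $\mathcal O_{k+1}$ and
$$\mathbb I_k=\{f\in C([0,1],M_k)\mid f(0)=0,\ f(1)\in\mathbb C1\}\qquad(k\ge 2)$$
are semiprojective, and so is $\mathcal O_2$. See [1, §2], and [13] for $\mathbb I_k$.

**(S2)** Semiprojectivity is preserved by finite direct sums and by adjoining a unit [14, Chapter 14]. A unital full free product of two unital semiprojective algebras is semiprojective. So is the corner $pSp$ of a unital semiprojective algebra $S$ by a full projection $p\in S$ [1, §2].

The first four algebras in (S1) are nuclear and satisfy the UCT. Their groups $(K_0,K_1)$ are, respectively,
$$(\mathbb Z,0),\qquad(0,\mathbb Z),\qquad(\mathbb Z/k,0),\qquad(0,\mathbb Z/k).$$

We next recall Kumjian's construction. Let $D$ be a separable, unital, nuclear $C^*$-algebra satisfying the UCT. Fix a faithful unital representation $\rho$ of $D$, of infinite multiplicity, on a separable Hilbert space $H$. Inner products are linear in the second variable. Let $T$ be the universal unital $C^*$-algebra generated by a unital copy of $D$ and elements $t_\xi$, depending linearly on $\xi\in H$, subject to
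$$t_\xi^*t_\eta=\langle\xi,\eta\rangle1,\qquad d\,t_\xi=t_{\rho(d)\xi}\qquad(\xi,\eta\in H,\ d\in D).\tag{$*$}$$
These relations say exactly that $\xi\otimes d\mapsto t_\xi d$ is a Toeplitz representation of the Hilbert bimodule $H\otimes D$. Thus $T$ is Pimsner's Toeplitz algebra of that bimodule [17, Theorem 3.4]. Since $\rho(D)$ contains no nonzero compact operator, [11, Proposition 2.1 and Theorem 3.1] and [17, Theorem 4.4] give the following.

**(P)** The algebra $T$ is a unital UCT-Kirchberg algebra, and the inclusion $D\subseteq T$ induces an isomorphism on $K$-theory.

The next lemma is the step that replaces Kirchberg's general existence theorem.

**Lemma 2.1.** *Let $S=D*_{\mathbb C}\mathcal O_2$ be the unital full free product. There is a unital homomorphism $\alpha:T\to S$ such that $\alpha|_D$ and the inclusion $D\subseteq S$ induce the same map on $K$-theory.*

*Proof.* Let $s_1,s_2$ be the standard generators of $\mathcal O_2\subseteq S$, and let $\theta:T\to\mathcal O_2$ be a unital embedding, given by (K4). Set
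$$\alpha(d)=s_1\,d\,s_1^*+s_2\,\theta(d)\,s_2^*,\qquad \alpha(t_\xi)=s_2\,\theta(t_\xi).$$
The first formula defines a unital homomorphism $D\to S$. Since $s_i^*s_j=\delta_{ij}1$, we have
$$\alpha(t_\xi)^*\alpha(t_\eta)=\theta(t_\xi^*t_\eta)=\langle\xi,\eta\rangle1,\qquad
\alpha(d)\alpha(t_\xi)=s_2\,\theta(d\,t_\xi)=\alpha(t_{\rho(d)\xi}).$$
So $(*)$ holds, and $\alpha$ extends to $T$.

The map $\alpha|_D$ is an orthogonal sum of two homomorphisms. The first is the inclusion conjugated by an isometry. The second factors through $\mathcal O_2$, whose $K$-theory is zero. This gives the assertion about $K$-theory. ∎

**Lemma 2.2.** *Let $C$ be a UCT-Kirchberg algebra with finitely generated $K$-theory. There are a unital UCT-Kirchberg algebra $T$, a unital semiprojective algebra $S$, and homomorphisms*
$$T\xrightarrow{\ \alpha\ }S\xrightarrow{\ \beta\ }C$$
*such that $\alpha$ is unital, $\beta\alpha$ is injective, and $(\beta\alpha)_*:K_*(T)\to K_*(C)$ has a right inverse.*

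*Proof.* Choose a finite direct sum of algebras from (S1) with the same $K$-theory as $C$, and let $D$ be obtained from it by adjoining a new unit. Form $T$, $S$ and $\alpha$ as above. By (S1) and (S2), $S$ is semiprojective. By (P),
$$K_*(T)\cong K_*(D)\cong K_*(C)\oplus\mathbb Z[1].$$
Use (K3) to choose an embedding $j:T\to C$ inducing the projection onto the first summand.

The projection $e=j(1)$ is nonzero and has class $0$. Being infinite, it is a sum of two nonzero orthogonal projections, one of them equivalent to $e$. Both then have class $0$, so both are equivalent to $e$ by (K1). Hence there is a unital homomorphism $\mathcal O_2\to eCe$. Together with $j|_D$ it defines a unital homomorphism $\beta:S\to eCe\subseteq C$.

By Lemma 2.1, $\beta\alpha$ and $j$ induce the same map on $K_*(D)$. By (P), $(\beta\alpha)_*=j_*$, which has a right inverse. Finally, $\beta\alpha$ is injective because it is nonzero and $T$ is simple. ∎

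**Theorem 2.3.** *For a UCT-Kirchberg algebra $A$, the following are equivalent.*

1. *$A$ is weakly semiprojective.*
2. *$K_0(A)$ and $K_1(A)$ are direct sums of cyclic groups.*
3. *For every finite $M\subseteq A$ and $\epsilon>0$ there are a semiprojective algebra $S$ and homomorphisms $\gamma:A\to S$ and $\delta:S\to A$ with $\|\delta\gamma(x)-x\|<\epsilon$ for $x\in M$.*

*Proof.* Proposition 1.4 is the implication (1)$\Rightarrow$(2).

For (3)$\Rightarrow$(1), let $\pi:A\to B/I$, $M$ and $\epsilon$ be as in Definition 1.1, and choose $S,\gamma,\delta$ as in (3). Lift $\pi\delta$ to $\psi:S\to B/I_n$, and put $\phi=\psi\gamma$. Then $\nu_n\phi=\pi\delta\gamma$ is within $\epsilon$ of $\pi$ on $M$.

Now assume (2). Then $K_*(A)$ is an increasing union of finitely generated graded direct summands $G_n$. If $A$ is unital we may assume that $[1]\in G_1$. Let $A_n$ be as in Lemma 1.2. Since homomorphisms are contractive, it suffices to prove (3) when $M$ lies in one subalgebra $C=A_n$.

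Apply Lemma 2.2 to $C$. Let $\sigma$ be a right inverse of $(\beta\alpha)_*$, and let $q:K_*(A)\to K_*(C)$ be a left inverse of the map induced by inclusion. By (K3) there is an embedding $r:A\to T$ with $r_*=\sigma q$. Put $\gamma=\alpha r$, so that $\beta\gamma$ is the injective composition
$$A\xrightarrow{\ r\ }T\xrightarrow{\ \alpha\ }S\xrightarrow{\ \beta\ }C.$$
Its restriction to $C$ induces the identity on $K_*(C)$, and so is invertible in $KK(C,C)$ by (K5). By (K3), the inverse is the class of an injective endomorphism of $C$. Composing $\beta$ with this endomorphism, we arrange that
$$\beta\gamma|_C\text{ is injective},\qquad[\beta\gamma|_C]=[\mathrm{id}_C]\ \text{ in }KK(C,C).\tag{$**$}$$

If $A$ is unital, we can also make $\beta\gamma$ unital, as follows. The projection $p=\gamma(1)$ is full in $S$, because $r(1)$ is full in the simple algebra $T$ and $\alpha$ is unital. So $pSp$ is semiprojective by (S2), and it contains $\gamma(A)$. By $(**)$, the projection $\beta(p)$ is nonzero and has class $[1]$ in $K_0(C)$. By (K1) there is an isometry $v\in C$ with $vv^*=\beta(p)$. Replace $S$ by $pSp$, and replace $\beta$ by the homomorphism $y\mapsto v^*\beta(y)v$ on $pSp$. Then $\beta\gamma$ is unital. Conjugation by an isometry does not change the $KK$-class, so $(**)$ still holds.

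Now either $C$ is stable or $\beta\gamma|_C$ is unital. By $(**)$ and the uniqueness statement in (K3), there is a unitary $u$ in the minimal unitization of $C$ such that
$$\|u\,\beta\gamma(x)\,u^*-x\|<\epsilon\qquad\text{for }x\in M.$$
Define $\delta:S\to C\subseteq A$ by $\delta(y)=u\beta(y)u^*$. Then $S$, $\gamma$ and $\delta$ satisfy (3). ∎
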